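\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{definition}[proposition]{Definition}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\scV}{\mathcal{V}}
\newcommand{\scH}{\mathcal{H}}
\newcommand{\scR}{\mathcal{R}}
\newcommand{\scA}{\mathcal{A}}
\newcommand{\Lie}{\mathscr{L}}
\newcommand{\mfh}{\mathfrak{h}}
\newcommand{\mfk}{\mathfrak{k}}
\newcommand{\mft}{\mathfrak{t}}
\newcommand{\mfq}{\mathfrak{q}}
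\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}

\title[Extremal metrics on submersions without uniform estimates]{Extremal metrics on holomorphic submersions without uniform estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dervan and Sektnan which constructs extremal K\"ahler metrics on the total space of a holomorphic submersion from an extremal symplectic connection and a twisted extremal metric on the base.

The existing proof rests on elliptic estimates that hold uniformly as the fibres shrink. We replace these by a perturbation theorem which does not mention a fibration, and which is proved in the norms of one fixed metric. The linear theory is read off from a single formula, and no moduli theory is needed. The argument also removes the invariance hypothesis on the symplectic connection.
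\end{abstract}

\maketitle

\section{Introduction}

Let $W$ be a simple Hermite-Einstein bundle over a manifold which has a constant scalar curvature K\"ahler (cscK) metric and no holomorphic vector fields. Hong showed that the base metric and the induced Fubini-Study metrics can be combined, and then corrected, to give cscK metrics on $\mathbb{P}(W)$ with small fibres \cite{hong}. Fine did the same for submersions whose fibres have moduli but no vector fields \cite{fine}. A theorem of Dervan and Sektnan allows the fibres to have both \cite{DS}. The purpose of this paper is to give a simpler proof of their theorem.

\subsection{Optimal symplectic connections}
Let $\pi:(X,H)\to(B,L)$ be a holomorphic submersion, let $\omega_X\in c_1(H)$ be cscK on every fibre, and let $\omega_B\in c_1(L)$ be K\"ahler. The scalar curvature of $\omega_k=k\omega_B+\omega_X$ has an expansion
$$S(\omega_k)=S_0+k^{-1}(\Theta_B+\Theta_E+\Theta_R)+O(k^{-2}).$$
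Here $S_0$ is constant, $\Theta_B$ is a function on $B$, $\Theta_E$ is a holomorphy potential of mean zero on each fibre, and $\Theta_R$ is fibrewise orthogonal to functions of these two kinds. One calls $\omega_X$ an \emph{optimal symplectic connection} if $\Theta_E=0$, and an \emph{extremal symplectic connection} if $\Theta_E$ is a holomorphy potential on $X$. One calls $\omega_B$ \emph{twisted extremal} if $\Theta_B$ is the potential of a holomorphic vector field preserving the moduli map $q$ of the family. Section \ref{sec:osc} gives the precise definitions.

\subsection{Extremal metrics on fibrations}
The result we prove is the following.

\begin{theorem}\label{main}
Assume that $\dim\Aut(X_b,H_b)$ does not depend on $b\in B$, and that
\begin{enumerate}[(i)]
\item $\omega_B$ is twisted extremal;
\item $\omega_X$ is an extremal symplectic connection;
\item the elements of the identity component of $\Aut(q)$ lift to $(X,H)$.
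\end{enumerate}
Then $kc_1(L)+c_1(H)$ contains an extremal metric for all sufficiently large $k$.
\end{theorem}

\noindent This is \cite[Theorems 1.3 and 5.1]{DS}. There $\omega_X$ is also assumed invariant under a torus containing the flows of the two extremal vector fields, a condition which is expected in \cite[Remark 4.13]{DS} to be automatic. We do not assume it. If $\Aut(q)$ and $\Aut(X,H)$ are discrete then (iii) is vacuous and the metrics are cscK, which gives \cite[Theorems 1.1 and 1.2]{DS}. Earlier cases with automorphisms are in \cite{bronnle,lu-seyyedali,DSfib}.

As in all of these works, we solve the equation to high order in $k^{-1}$ and then perturb. The perturbation in \cite{DS}, like those in the later work \cite{ortu,ortu-sektnan}, is carried out in norms which depend on $k$. It relies on Fine's analysis of the collapsing metrics \cite[Sections 5 and 6]{fine}, where comparison with local product models gives Sobolev and elliptic estimates that are uniform in $k$. Our main point is that this analysis can be dropped. The error can be made smaller than any power of $k^{-1}$, so every constant may be allowed to grow polynomially, and polynomial bounds have nothing to do with fibrations.

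\begin{theorem}\label{perturb}
Let $(X,\omega_*)$ be a compact K\"ahler manifold. Let $\mft$ be a real vector space of commuting holomorphic vector fields with real potentials, and let $T$ be the torus of isometries it generates. Assume that every $T$-invariant holomorphic vector field with a zero lies in $\mft\oplus i\mft$. Then there is an integer $A>0$ with the following property.

Let $M\geq2$, let $\omega$ be a $T$-invariant K\"ahler metric in any class, and let $\eta$ be a real $\omega$-potential of an element of $\mft$. If, in the norms of $\omega_*$,
$$\omega\geq M^{-1}\omega_*,\qquad \|\omega\|_{C^4}\leq M,\qquad \|S(\omega)-\eta\|_{C^2}\leq M^{-A},$$
then $[\omega]$ contains an extremal metric.
\end{theorem}

\noindent This is an effective form of the openness theorem of LeBrun and Simanca \cite{LS}. Trading a high order of approximation against a polynomial loss is a familiar device, used for instance in \cite{donaldson,fine}. The eigenvalue bound in the proof comes from the first eigenvalue of $\db$ on vector fields, an idea taken from \cite[Lemmas 6.5 and 6.6]{fine}; see also \cite{phong-sturm}.

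The approximate solutions also become simpler. All the linear theory comes from the identity $\langle\D^*\D\phi,\phi\rangle=\|\D\phi\|^2$ and the formula \eqref{blocks} for $|\D\phi|^2$. Dervan and Sektnan use this identity for fibrewise holomorphy potentials \cite[Section 4.3]{DS}. We apply it to functions on the base as well, and to a class of metrics which is closed under all the corrections. The resulting operators are sums of squares, so their ellipticity and their kernels can be seen directly. We therefore need neither the moduli space and the positivity of its Weil-Petersson form \cite{DN}, nor the theory of the twisted Lichnerowicz operator \cite{DSfib}. One short induction, which keeps the order of corrections found in \cite{DS}, covers the cscK and extremal cases together. The invariance of $\omega_X$ is obtained by applying Calabi's argument \cite{calabi} to the leading terms of the expansion. For optimal symplectic connections and automorphisms covering the identity of $B$, an invariance theorem was proved by other means in \cite{DSuniq}.

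\vspace{4mm}\noindent{\bf Outline:} Section \ref{sec:prelim} recalls standard identities, and Section \ref{sec:osc} states the hypotheses and introduces three model operators. Section \ref{sec:approx} constructs the approximate solutions. Section \ref{sec:nonlinear} proves Theorem \ref{perturb}, independently of Sections \ref{sec:osc} and \ref{sec:approx}, and deduces Theorem \ref{main}.

\vspace{4mm}\noindent{\bf Notation:} The manifolds $X$ and $B$ are compact and connected, $\dim B=n$, and the fibres $X_b$ are connected of dimension $m$. The bundle $L$ is ample and $H$ is relatively ample. Pullbacks by $\pi$ and factors of $2\pi$ are omitted, and function spaces consist of real functions. The proof applies equally to K\"ahler classes in place of $c_1(L)$ and $c_1(H)$, and to real $k$.

\section{Preliminaries}\label{sec:prelim}

In this section $(X,\omega)$ is any compact K\"ahler manifold.

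\subsection{Holomorphic vector fields}
For a complex function $\phi$ put $\nabla\phi=g^{j\bar k}\phi_{\bar k}\partial_j$, so that $\iota_{\nabla\phi}\omega=i\db\phi$, and put $\D\phi=\db\nabla\phi$. If $\phi$ and $\psi$ are real, then $\nabla\phi(\psi)$ and $\nabla\psi(\phi)$ are complex conjugates. A function $F$ with $\D F=0$ is a \emph{holomorphy potential} for the field $\nabla F$. For a holomorphic vector field $v$ the following are equivalent \cite[Theorem 1]{LS}: $v$ has a potential; $v$ has a zero; $\theta(v)=0$ for all holomorphic one-forms $\theta$. We write $\mfh$ for the space of such fields.

If $v\in\mfh$ has potential $F$, then it has potential $F+v(\psi)$ for $\omega+\ddb\psi$, and Cartan's formula gives
\begin{equation}\label{lie}
\Lie_{\Im v}\,\omega=\ddb\Im F .
\end{equation}
So $\Im v$ is Killing exactly when $F$ can be taken real. Given commuting fields with real potentials, the torus $T$ they \emph{generate} is the closure, in the isometry group, of the group generated by the flows of their imaginary parts. A holomorphic field is $T$-invariant exactly when it commutes with the given fields. By averaging, the potentials of an invariant field for an invariant metric are invariant.

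\subsection{Extremal K\"ahler metrics}
The metric $\omega$ is \emph{extremal} if its scalar curvature $S=S(\omega)$ is a holomorphy potential. With $\Delta=\Lambda_\omega\ddb$, one has \cite[Section 4.1]{szekelyhidi}
\begin{align}
\D^*\D\phi&=\Delta^2\phi+\langle\Ric\omega,\ddb\phi\rangle+\nabla\phi(S),\label{lich}\\
\tfrac{d}{dt}\big|_{t=0}S(\omega+t\ddb\phi)&=-\D^*\D\phi+\nabla\phi(S).\label{var}
\end{align}
For real $\phi$ let $P\phi=\Re\D^*\D\phi$. The operator $P$ is elliptic and self-adjoint, and $\langle P\phi,\phi\rangle=\|\D\phi\|^2$.

We record two consequences. First, if $a+ib$ is a holomorphy potential with $a,b$ real, then the imaginary part of $\D^*\D(a+ib)=0$ reads
\begin{equation}\label{calabi}
Pb=-\Im\nabla a(S).
\end{equation}
Second, let $\xi\in\mfh$ have a real potential $\eta$, and let $\psi$ be real and invariant under $\Im\xi$. Then $\eta_t=\eta+t\xi(\psi)$ is a real potential of $\xi$ for $\omega_t=\omega+t\ddb\psi$, and $\xi(\psi)=\Re\nabla_t\psi(\eta_t)$. By \eqref{var}, the error $e_t=S(\omega_t)-\eta_t$ satisfies
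\begin{equation}\label{error}
\dot e_t=-P_t\psi+\Re\nabla_t\psi(e_t).
\end{equation}

\section{Optimal symplectic connections}\label{sec:osc}

We return to the setting of Theorem \ref{main}. The definitions in the first two subsections are those of \cite{DS}.

\subsection{Function spaces}
Let $S_0$ be the scalar curvature of the fibres and $\vol$ their volume; both are topological constants. Let $\nabla_\scV$ and $Q_\scV$ be the operators $\nabla$ and $P$ taken on each fibre. The fibres are cscK, so by \eqref{lich} $Q_\scV$ is the fibrewise operator $\D^*\D$. Its kernel on $X_b$ thus has dimension $1+\dim\Aut(X_b,H_b)$.

In a smooth family of self-adjoint elliptic operators whose kernels have constant dimension, the projection onto the kernel and the Green operator vary smoothly \cite[Section 7.1]{kodaira}. So the kernel elements of mean zero form a vector bundle $E\to B$, whose sections we regard as a space $C^\infty_E$ of functions on $X$, and there is a fibrewise orthogonal splitting
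$$C^\infty(X)=C^\infty(B)\oplus C^\infty_E\oplus C^\infty_R,\qquad \phi=\phi_B+\phi_E+\phi_R .$$
The operator $Q_\scV$ kills the first two summands and is bijective on the third. We write $\langle\cdot,\cdot\rangle_0$ for the inner product of the measure $d\mu_0=\omega_X^m\wedge\omega_B^n$.

\subsection{Curvature and the hypotheses}
Let $\scV=\ker d\pi$. A relatively K\"ahler form $\sigma$ determines a $\sigma$-orthogonal complement $\scH\cong\pi^*TB$ of $\scV$, a curvature form $\rho$ on $\det\scV$, and a fibrewise Laplacian $\Delta_\scV=-\Lambda_\scV\ddb$. Set
$$\Theta(\sigma)=S(\omega_B)+\Lambda_{\omega_B}\rho_\scH+\Delta_\scV\Lambda_{\omega_B}\sigma_\scH .$$
We take $\Delta_\scV$ non-negative, since this is the sign with which $\Theta(\sigma)$ occurs in the scalar curvature. Adding to $\sigma$ a form from $B$ does not change $\Theta(\sigma)$.

Write $\Theta=\Theta(\omega_X)$. Averaging over the fibres gives
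$$\Theta_B=S(\omega_B)-\Lambda_{\omega_B}\alpha,\qquad\text{where }\ \alpha=-\frac1{\vol}\int_{X/B}\rho_\scH\wedge\omega_X^m$$
is the Weil-Petersson form. The form $(\omega_X)_\scH$ differs from the symplectic curvature $\mu^*F_\scH$ by a form from $B$ \cite[(1.12)]{GLS}, so
$$\Theta_E=\big(\Delta_\scV\Lambda_{\omega_B}\mu^*F_\scH+\Lambda_{\omega_B}\rho_\scH\big)_E .$$

We use the moduli map $q$ only as the map of sets which sends $b$ to the isomorphism class of $(X_b,H_b)$. The group $\Aut(q)$ consists of those $g\in\Aut(B,L)$ with $q\circ g=q$, and $\mfq$ denotes its Lie algebra.

\begin{definition}\label{def}
The metric $\omega_B$ is \emph{twisted extremal} if $\nabla_B\Theta_B\in\mfq$. The form $\omega_X$ is an \emph{extremal symplectic connection} if $v_E=\nabla_\scV\Theta_E$ is holomorphic on $X$.
\end{definition}

\noindent That the twisted extremal field lies in $\mfq$ is the standing convention of \cite[Section 2.4]{DS}. The second condition is equivalent to asking that $\Theta_E$ be a holomorphy potential for $\omega_k$ for all large $k$: one direction follows by letting $k\to\infty$, and the other is Lemma \ref{model}(ii) below.

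Let $\beta=\int_{X/B}\omega_X^{m+1}$. Adding $\ddb\chi$ to $\omega_X$, with $\chi\in C^\infty(B)$, preserves the hypotheses and adds $(m+1)\vol\cdot\ddb\chi$ to $\beta$. After solving a Poisson equation on $B$, we may therefore assume that
\begin{equation}\label{normal}
\Lambda_{\omega_B}\beta\ \text{ is constant.}
\end{equation}

Each $v\in\mfh$ descends to a holomorphic field $\pi_*v$ on $B$, as the fibres are compact and connected. This field has a zero, hence an $\omega_B$-potential $f$. Subtracting $kf$ from an $\omega_k$-potential of $v$ gives a function $h$ with $\iota_v\omega_X=i\db h$. We call $(f,h)$ the \emph{potentials} of $v$; then $kf+h$ is an $\omega_k$-potential for every large $k$. Let $\mfk\subset\mfh$ be the space of fields for which $f$ and $h$ can be taken real. By \eqref{lie}, the imaginary part of such a field preserves both $\omega_X$ and $\omega_B$. Note that $\mfk\cap i\mfk=0$.

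A surjection of Lie groups is surjective on Lie algebras, so hypothesis (iii) gives
\begin{equation}\label{lift}
\mfq\subset\pi_*\mfh .
\end{equation}

\subsection{The model operators}
Let $u^\#$ denote the $\omega_X$-horizontal lift of a vector field $u$ on $B$. For $h\in C^\infty_E$ and $f\in C^\infty(B)$ put
$$\scR h=\db\nabla_\scV h,\qquad \scA f=\db_\scV(\nabla_Bf)^\#,$$
where $\db_\scV$ differentiates along the fibres. Both are forms with values in $\scV$, and $\scR h$ vanishes on vertical vectors. We measure them using $\omega_X$ on $\scV$, $\omega_B$ on $\scH$, and $d\mu_0$. Define real self-adjoint differential operators $Q_E$ on $E$ and $Q_B$ on $C^\infty(B)$ by
$$\langle Q_Eh,h\rangle_0=2\|\scR h\|^2,\qquad \langle Q_Bf,f\rangle_0=\|\D_Bf\|^2+\|\scA f\|^2 .$$

\begin{lemma}\label{model}
\begin{enumerate}[(i)]
\item The operators $Q_E$ and $Q_B$ are elliptic.
\item If $Q_Eh=0$, then $\nabla_\scV h$ lies in $\mfk$ and has potentials $(0,h)$.
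\item If $Q_Bf=0$, then $\nabla_Bf\in\mfq$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $\chi\in C^\infty(B)$ we have $\scR(\chi h)=\chi\scR h+\db\chi\otimes\nabla_\scV h$. So $\scR$ is a first order operator on $E$ with injective symbol, and $Q_E$ is elliptic. The operator $\scA$ has first order, so $Q_B$ has leading term $\Delta_B^2$.

(ii) The field $v=\nabla_\scV h$ is holomorphic, so the $(0,1)$-form $\gamma=i\db h-\iota_v\omega_X$ is $\db$-closed. It vanishes on $\scV$, so its coefficients in base coordinates are holomorphic along the fibres, and $\gamma$ is pulled back from $B$. Hence
$$\vol\cdot\gamma=\int_{X/B}\gamma\wedge\omega_X^m=i\db\int_{X/B}h\,\omega_X^m-\frac1{m+1}\int_{X/B}\iota_v\omega_X^{m+1}=0,$$
because $h$ has fibrewise mean zero and $v$ is vertical.

(iii) The field $u=\nabla_Bf$ is holomorphic with a potential, and $\db_\scV u^\#=0$. The second fact says that bracketing with $u^\#$ preserves the sections of $\scV^{0,1}$; bracketing with $\overline{u^\#}$ does so by integrability. Thus for $c\in\mathbb C$ the flow of $Y=\Re(cu^\#)$ carries fibres biholomorphically to fibres. Give $H$ a Chern connection with curvature $\omega_X$, and lift the flow by parallel transport. Since $\iota_Y\omega_X$ vanishes on $\scV$, the lift preserves the connection along the fibres, and so identifies the holomorphic bundles $H_b$. The flow of $\Re(cu)$ therefore preserves $q$.
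\end{proof}

In particular $v_E\in\mfk$, with potentials $(0,\Theta_E)$.

\section{The approximate solutions}\label{sec:approx}

Put $\epsilon=k^{-1}$. We write $O(\epsilon^r)$ for $\epsilon^r$ times a tensor which is smooth on $X\times[0,\epsilon_0)$, and smooth in any auxiliary parameter. Such a term is bounded by a multiple of $\epsilon^r$ in every fixed $C^j$-norm.

\subsection{Expansion of the scalar curvature}
An \emph{adiabatic family} is a family of forms
$$\omega=\epsilon^{-1}\omega_B+\sigma,\qquad\sigma=\omega_X+\ddb(\chi+\epsilon\phi),$$
where $\chi$ and $\phi$ are polynomials in $\epsilon$ with coefficients in $C^\infty(B)$ and $C^\infty(X)$ respectively. We write $\phi_0$ for the constant term of $\phi$. The symbols $\nabla$, $\D$, $P$ refer to $\omega$, and $\langle\cdot,\cdot\rangle$ refers to the rescaled measure $d\mu=\binom{m+n}{n}^{-1}\epsilon^n\omega^{m+n}$.

\begin{lemma}\label{expansion}
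An adiabatic family is K\"ahler for small $\epsilon>0$. Its inverse metric and its Ricci form are $O(1)$, and $d\mu=d\mu_0+O(\epsilon)$. For $\psi\in C^\infty(X)$ and $f\in C^\infty(B)$,
$$\nabla\psi=\nabla_\scV\psi+O(\epsilon),\qquad \nabla f=\epsilon(\nabla_Bf)^\#+O(\epsilon^2).$$
Moreover
\begin{equation}\label{scal}
S(\omega)=S_0+\epsilon(\Theta-Q_\scV\phi_0)+O(\epsilon^2).
\end{equation}
\end{lemma}

\begin{proof}
In the splitting $\scV\oplus\scH$ defined by $\sigma$, the metric is block diagonal:
\begin{equation}\label{diag}
\omega=\sigma_\scV\oplus\epsilon^{-1}(\omega_B+\epsilon\sigma_\scH).
\end{equation}
This splitting and the metric $\sigma_\scV$ are smooth in $\epsilon$, and at $\epsilon=0$ they are those of $\omega_X$. The claims about positivity, the inverse, the measure and the gradients follow. In holomorphic coordinates adapted to $\pi$ we have $\epsilon^n\det\omega=\det\sigma_\scV\cdot\det(\omega_B+\epsilon\sigma_\scH)$, so
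$$\Ric\omega=\rho+\Ric\omega_B-\epsilon\,\ddb\Lambda_{\omega_B}\sigma_\scH+O(\epsilon^2),$$
with $\rho$ computed from $\sigma$. Contracting with \eqref{diag} gives $S(\omega)=S_\scV(\sigma)+\epsilon\Theta(\sigma)+O(\epsilon^2)$, where $S_\scV$ is the fibrewise scalar curvature. Finally $\Theta(\sigma)=\Theta+O(\epsilon)$, and $S_\scV(\sigma)=S_0-\epsilon Q_\scV\phi_0+O(\epsilon^2)$ by \eqref{var} on the fibres.
\end{proof}

\subsection{The linearisation}
The next result says that $P$ is triangular to leading order, with the same diagonal for every adiabatic family.

\begin{proposition}\label{triangular}
For any adiabatic family, and any $\psi\in C^\infty(X)$, $h\in C^\infty_E$ and $f\in C^\infty(B)$,
\begin{enumerate}[(i)]
\item $P\psi=Q_\scV\psi+O(\epsilon)$;
\item $Ph=\epsilon(Q_Eh+h')+O(\epsilon^2)$ for some $h'\in C^\infty_R$;
\item $Pf=\epsilon^2(Q_Bf+f')+O(\epsilon^3)$ for some $f'\in C^\infty_E\oplus C^\infty_R$.
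\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{lich} and Lemma \ref{expansion}, the coefficients of $P$ are smooth up to $\epsilon=0$, where the inverse metric is that of the fibres. This gives (i), and hence $Ph=O(\epsilon)$. By \eqref{scal}, $S(\omega+t\ddb f)-S(\omega)=O(\epsilon^2)$. As $\nabla f$ and $dS$ are both $O(\epsilon)$, equation \eqref{var} gives $Pf=O(\epsilon^2)$.

To find the leading terms, split $\D\psi$ into four blocks using \eqref{diag}. After lowering an index $\D\psi$ is the symmetric tensor $\nabla_{\bar j}\nabla_{\bar k}\psi$, so its two mixed blocks have the same norm. Writing $(\D\psi)_{\scH\scV}$ for the block taking $\scH$ to $\scV$, we get
\begin{equation}\label{blocks}
|\D\psi|_\omega^2=|(\D\psi)_{\scV\scV}|^2+|(\D\psi)_{\scH\scH}|^2+2\epsilon|(\D\psi)_{\scH\scV}|^2 .
\end{equation}
The norms on the right are those of $\sigma_\scV\oplus(\omega_B+\epsilon\sigma_\scH)$, which does not degenerate at $\epsilon=0$.

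Now $\D h=\scR h+O(\epsilon)$, and at $\epsilon=0$ the tensor $\scR h$ has only an $\scH\scV$ block. Likewise $\D f=\epsilon\,\db(\nabla_Bf)^\#+O(\epsilon^2)$, and at $\epsilon=0$ the diagonal blocks of $\db(\nabla_Bf)^\#$ are $\scA f$ and $\D_Bf$. Integrating \eqref{blocks} gives
$$\langle Ph,h\rangle=\epsilon\langle Q_Eh,h\rangle_0+O(\epsilon^2),\qquad
\langle Pf,f\rangle=\epsilon^2\langle Q_Bf,f\rangle_0+O(\epsilon^3).$$
By polarisation, the leading coefficient of $Ph$ has $E$-component $Q_Eh$, and that of $Pf$ has $B$-component $Q_Bf$. The former has no $B$-component, because $\langle Ph,f\rangle=\langle h,Pf\rangle=O(\epsilon^2)$ for every $f$.
\end{proof}

\subsection{Automorphisms}
Call an adiabatic family \emph{adapted} if $Q_\scV\phi_0=\Theta_R$. By \eqref{scal}, an adapted family has
\begin{equation}\label{adapted}
S(\omega)=S_0+\epsilon(\Theta_B+\Theta_E)+O(\epsilon^2).
\end{equation}
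The basic example is $\hat\omega=\omega_k+\epsilon\,\ddb\hat l$, where $\hat l$ is the unique element of $C^\infty_R$ with $Q_\scV\hat l=\Theta_R$. By uniqueness, $\hat l$ is invariant under $\Im v$ for every $v\in\mfk$.

Hypothesis \eqref{lift} provides holomorphic lifts, whereas we need lifts which are Killing. The next lemma produces them.

\begin{lemma}\label{killing}
Let $v\in\mfh$ commute with $v_E$ and have potentials $(f_1+if_2,\,h_1+ih_2)$, with $f_j,h_j$ real. Suppose $\Im\nabla_Bf_1(\Theta_B)=0$. Then $Q_Bf_2=0$. If $f_2=0$, then $v=v'+iv''$ with $v',v''\in\mfk$ and $v''$ vertical.
\end{lemma}

\begin{proof}
We work with $\hat\omega$. The field $v$ has potential $a+ib$, where
$$a=\epsilon^{-1}f_1+h_1+O(\epsilon),\qquad b=\epsilon^{-1}f_2+h_2+O(\epsilon).$$
Thus $\nabla a=(\nabla_Bf_1)^\#+\nabla_\scV h_1+O(\epsilon)$, and $\Im\nabla a(\Theta_B)=O(\epsilon)$ by hypothesis. The field $v_E$ has the real potential $\eta=\Theta_E+\epsilon v_E(\hat l)$. Since $a$ is invariant under $\Im v_E$, we have $\Im\nabla a(\eta)=-\Im v_E(a)=0$, and so $\Im\nabla a(\Theta_E)=O(\epsilon)$. Equations \eqref{calabi} and \eqref{adapted} now give
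$$Pb=O(\epsilon^2).$$
Pair this with $f_2$. By Proposition \ref{triangular}(iii),
$$O(\epsilon^2)=\langle b,Pf_2\rangle=\epsilon\langle Q_Bf_2,f_2\rangle_0+O(\epsilon^2).$$
As $Q_B$ is non-negative, $Q_Bf_2=0$.

Suppose $f_2=0$. Then $Q_\scV h_2=0$ by Proposition \ref{triangular}(i), so $h_2=\chi+h$ with $\chi\in C^\infty(B)$ and $h\in C^\infty_E$. Pairing $Pb$ with $h$ and using Proposition \ref{triangular}(ii),
$$O(\epsilon^2)=\langle b,Ph\rangle=\epsilon\langle Q_Eh,h\rangle_0+O(\epsilon^2).$$
So $v''=\nabla_\scV h$ lies in $\mfk$ by Lemma \ref{model}(ii), and $v'=v-iv''$ has potentials $(f_1,\,h_1+i\chi)$.

It remains to see that $\chi$ is constant. The field $Y=\Im\pi_*v'$ is Killing for $\omega_B$, and $\Lie_{\Im v'}\,\omega_X=\ddb\chi$ as in \eqref{lie}. Integrating over the fibres gives $\Lie_Y\beta=(m+1)\vol\cdot\ddb\chi$. The trace of the left side is $Y(\Lambda_{\omega_B}\beta)$, which vanishes by \eqref{normal}. So $\chi$ is harmonic, hence constant.
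\end{proof}

\begin{proposition}\label{torus}
There is a space $\mft\subset\mfk$ of commuting fields, generating a torus $T$, such that
\begin{enumerate}[(i)]
\item $\mft$ contains $v_E$ and a lift $v_B$ of $\nabla_B\Theta_B$;
\item if $h\in\ker Q_E$ and $f\in\ker Q_B$ are $T$-invariant, then $\nabla_\scV h\in\mft$ and $\nabla_Bf\in\pi_*\mft$;
\item $\mfh^T=\mft\oplus i\mft$.
\end{enumerate}
\end{proposition}

\begin{proof}
In Lemma \ref{killing} the fields $v'$ and $v''$ are determined by $v$, since $\mfk\cap i\mfk=0$. So they commute with every element of $\mfk$ which commutes with $v$.

Lift $\nabla_B\Theta_B$ to $\mfh$ by \eqref{lift}, and average the lift over the torus generated by $v_E$, which acts trivially on $B$. Lemma \ref{killing} applies with $f_1=\Theta_B$ and $f_2=0$, and gives a lift $v_B\in\mfk$ commuting with $v_E$. Let $\mft$ be a maximal space of commuting elements of $\mfk$ containing $v_E$ and $v_B$. Then (i) holds, and $\mfk^T=\mft$ by maximality. Every $v\in\mfh^T$ satisfies the hypotheses of Lemma \ref{killing}, because its potential $f_1$ is invariant under $\Im\nabla_B\Theta_B$.

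The claim about $h$ in (ii) is now Lemma \ref{model}(ii). The field $\nabla_Bf$ lifts to $\mfh$ by Lemma \ref{model}(iii) and \eqref{lift}. Average the lift over $T$, and apply Lemma \ref{killing} to get a lift in $\mfk^T=\mft$.

For (iii), let $v\in\mfh^T$. By Lemma \ref{killing}, $f_2$ is an invariant element of $\ker Q_B$. By (ii) we can subtract an element of $i\mft$ from $v$ to arrange $f_2=0$. The same lemma then gives $v\in\mfk^T+i\mfk^T$.
\end{proof}

\subsection{The inductive argument}
We fix $\mft$ and $T$ as in Proposition \ref{torus}.

\begin{theorem}\label{approx}
For every $r\geq2$ there are a $T$-invariant adapted family $\omega$, a polynomial $\xi=\epsilon v_E+O(\epsilon^2)$ with coefficients in $\mft$, and a real $\omega$-potential $\eta$ of $\xi$, such that
$$e=S(\omega)-\eta=O(\epsilon^r).$$
\end{theorem}

\begin{proof}
If $v\in\mft$ has real potentials $(f,h)$, then for an invariant adiabatic family it has the real potential $\epsilon^{-1}f+h+v(\chi)+\epsilon v(\phi)$. So $\epsilon v$ has potential $f+O(\epsilon)$, and if $f=0$ then $v$ is vertical and has potential $h+O(\epsilon)$. This has two consequences. First, by \eqref{adapted} the case $r=2$ holds with $\omega=\hat\omega$ and $\xi=\epsilon v_E+\epsilon^2v_B$. Second, by Proposition \ref{torus}(ii),
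\begin{itemize}
\item[$(*)$] for each invariant $\kappa\in\ker Q_B\oplus\ker Q_E$, some polynomial in $\epsilon$ with coefficients in $\mft$ has a real potential $\kappa+O(\epsilon)$.
\end{itemize}

Suppose that $e=\epsilon^rc+O(\epsilon^{r+1})$ with $r\geq2$. The function $c$ is invariant. Let $\psi$ be one of
$$f,\qquad \epsilon h,\qquad \epsilon^2l,$$
where $f\in C^\infty(B)$, $h\in C^\infty_E$ and $l\in C^\infty_R$ are invariant. For $t\in[0,1]$ put
$$\omega_t=\omega+t\epsilon^{r-2}\ddb\psi,\qquad\eta_t=\eta+t\epsilon^{r-2}\xi(\psi),\qquad e_t=S(\omega_t)-\eta_t .$$
Each $\omega_t$ is adapted, because $Q_\scV h=0$. Also $\xi(\psi)=O(\epsilon^2)$, because $v_E(f)=0$. Hence $e_t=O(\epsilon^2)$ by \eqref{adapted}. Since $\nabla_t\psi=O(\epsilon)$, integrating \eqref{error} gives
\begin{equation}\label{step}
e_1=e_0-\epsilon^{r-2}\int_0^1P_t\psi\,dt+O(\epsilon^{r+1}).
\end{equation}
Apply Proposition \ref{triangular} to each $\omega_t$. The error is still $O(\epsilon^r)$, and in the three cases its coefficient $c$ changes by
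$$-Q_Bf\ \text{ modulo }C^\infty_E\oplus C^\infty_R,\qquad -Q_Eh\ \text{ modulo }C^\infty_R,\qquad -Q_\scV l .$$

The operators $Q_B$ and $Q_E$ are self-adjoint and elliptic, $Q_\scV$ is bijective on $C^\infty_R$, and all three commute with $T$. So we may make three corrections in turn. The first brings $c_B$ into $\ker Q_B$. The second brings $c_E$ into $\ker Q_E$, and leaves $c_B$ unchanged. The third removes $c_R$, and leaves $c_B$ and $c_E$ unchanged. Now apply $(*)$ with $\kappa=c$, and add $\epsilon^r$ times the resulting field and potential to $\xi$ and $\eta$. The new error is $O(\epsilon^{r+1})$.
\end{proof}

\begin{remark}
When $r=2$, the term of the scalar curvature which is quadratic in $\epsilon h$ has the same order as the term being removed. Formula \eqref{step} accounts for it, since Proposition \ref{triangular} holds along the whole segment.
\end{remark}

\section{Solving the non-linear equation}\label{sec:nonlinear}

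We now take $X,\omega_*,\mft,T,\omega,\eta$ and $M$ as in Theorem \ref{perturb}, and let $d=\dim X$. The operators $\nabla$, $\D$ and $P$ are those of $\omega$, while norms are those of $\omega_*$ unless marked otherwise. Fix $\gamma\in(0,1)$. We write $a\lesssim b$ if $a\leq M^Cb$, where $C$ depends only on $(X,\omega_*,\mft)$ and $\gamma$. As $M\geq2$, this absorbs fixed constants. The $L^2$-norms defined by $\omega$ and $\omega_*$ on any given type of tensor bound each other in this sense.

Let $\bar\mft$ be the space of real $\omega$-potentials of elements of $\mft$. It contains the constants, and by \eqref{lie} every element of $\mft$ has such a potential.

\begin{lemma}\label{gap}
If $\psi$ is real, $T$-invariant and $L^2(\omega)$-orthogonal to $\bar\mft$, then $\|\psi\|_{L^2}\lesssim\|P\psi\|_{L^2}$.
\end{lemma}

\begin{proof}
Let $v=\nabla\psi$, and let $w$ be its $L^2(\omega_*)$-projection onto the holomorphic vector fields. Then $w$ is invariant. The operator $\db$ does not depend on $\omega$, and its first non-zero eigenvalue for $\omega_*$ gives
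$$\|v-w\|_{L^2}\lesssim\|\db v\|_{L^2}=\|\D\psi\|_{L^2}.$$

Let $\theta$ run through a fixed basis of the holomorphic one-forms. The function $\theta(w)$ is constant. Since $\theta$ is closed, $\int_X\theta(v)\,\omega^d=0$ by Stokes' theorem. Hence $|\theta(w)|\lesssim\|v-w\|_{L^2}$. On the finite dimensional space of invariant holomorphic fields, the functionals $\theta$ have common kernel $\mfh^T=\mft\oplus i\mft$. So there is an $F\in\bar\mft\oplus i\bar\mft$ with $\|w-\nabla F\|_{L^2}\lesssim\|v-w\|_{L^2}$.

Add a constant to $F$ so that $\psi-F$ has $\omega_*$-mean zero. By orthogonality and the Poincar\'e inequality for $\omega_*$,
$$\|\psi\|_{L^2(\omega)}\leq\|\psi-F\|_{L^2(\omega)}\lesssim\|\db(\psi-F)\|_{L^2}\lesssim\|v-\nabla F\|_{L^2}\lesssim\|\D\psi\|_{L^2}.$$
Thus $\|\psi\|_{L^2}^2\lesssim\langle P\psi,\psi\rangle_{L^2(\omega)}$, and the Cauchy-Schwarz inequality finishes the proof.
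\end{proof}

\begin{lemma}\label{schauder}
For every $\psi\in C^{4,\gamma}(X)$ we have $\|\psi\|_{C^{4,\gamma}}\lesssim\|P\psi\|_{C^\gamma}+\|\psi\|_{L^2}$.
\end{lemma}

\begin{proof}
In a fixed finite atlas, the coefficients of $P$ have $C^1$-norm $\lesssim1$ by \eqref{lich}. About any point, make a linear change of coordinates so that $\omega$ is Euclidean at that point; the change and its inverse have norm $\lesssim1$. Then dilate by $M^C$. For $C$ large the new unit ball lies in the chart. On this ball the coefficients of the rescaled operator are as close as we like, in $C^1$, to those of the Euclidean $\Delta^2$. The interior Schauder estimate \cite{douglis-nirenberg} therefore holds there with a fixed constant.

Changing back costs a power of $M$. So does bounding the H\"older quotients of pairs of points which lie in no common half-size ball. Hence $\|\psi\|_{C^{4,\gamma}}\lesssim\|P\psi\|_{C^\gamma}+\|\psi\|_{C^0}$. Averaging over a ball of small radius $s$ gives $\|\psi\|_{C^0}\lesssim s\|\psi\|_{C^1}+s^{-d}\|\psi\|_{L^2}$. Taking $s$ to be a large negative power of $M$, we absorb the first term.
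\end{proof}

\begin{proof}[Proof of Theorem \ref{perturb}]
Given an invariant $y\in C^\gamma(X)$, let $\zeta$ be its $L^2(\omega)$-projection onto $\bar\mft$. By Lemma \ref{gap}, $\bar\mft$ is the invariant part of $\ker P$. So there is a unique invariant $\psi\in C^{4,\gamma}(X)$ which is orthogonal to $\bar\mft$ and has $P\psi=y-\zeta$. Applying Lemma \ref{schauder} to $\zeta$, and then Lemmas \ref{gap} and \ref{schauder} to $\psi$, gives
\begin{equation}\label{inverse}
\|\zeta\|_{C^{4,\gamma}}+\|\psi\|_{C^{4,\gamma}}\lesssim\|y\|_{C^\gamma}.
\end{equation}

We solve
\begin{equation}\label{extremal}
S(\omega+\ddb\psi)=(\eta+\zeta)+\nabla(\eta+\zeta)(\psi),
\end{equation}
whose right side is a holomorphy potential for $\omega+\ddb\psi$. Let $e=S(\omega)-\eta$, and let $N(\psi)$ be $S(\omega+\ddb\psi)$ minus its constant and linear terms in $\psi$. By \eqref{error} at $t=0$, equation \eqref{extremal} is the fixed point equation
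$$y=\Psi(y):=e+\Re\nabla\psi(e)+N(\psi)-\nabla\zeta(\psi).$$

In coordinates, the scalar curvature is a polynomial in the inverse metric and the first two derivatives of the metric, and $C^\gamma$ is an algebra. So on a ball of radius $M^{-C}$ in $C^{4,\gamma}$, with $C$ large, we have $\omega+\ddb\psi\geq(2M)^{-1}\omega_*$ and
$$\|N(\psi)-N(\psi')\|_{C^\gamma}\lesssim\big(\|\psi\|_{C^{4,\gamma}}+\|\psi'\|_{C^{4,\gamma}}\big)\|\psi-\psi'\|_{C^{4,\gamma}}.$$
Put $\delta=\|e\|_{C^\gamma}+\|de\|_{C^\gamma}$, so that $\delta\lesssim M^{-A}$. If $A$ is large, then by \eqref{inverse} the map $\Psi$ is defined on the ball $\|y\|_{C^\gamma}\leq2\delta$ of invariant functions, with Lipschitz constant $\lesssim\delta$. Enlarging $A$ makes this constant at most $\frac12$. As $\Psi(0)=e$, the map $\Psi$ is then a contraction of the ball, and has a fixed point.

The resulting metric $\omega'=\omega+\ddb\psi$ is smooth by the usual bootstrap: one applies Schauder theory alternately to the equation $\Delta_{\omega'}\log\det\omega'=-S(\omega')$, whose right side is given by \eqref{extremal}, and to the Monge-Amp\`ere equation for $\psi$. By \eqref{extremal}, $\omega'$ is extremal.
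\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $k_0$ such that $\omega_*=\omega_{k_0}$ is K\"ahler. By Proposition \ref{torus}(iii), Theorem \ref{perturb} applies to $\omega_*$ and $\mft$, and provides an integer $A$. Only now choose $\omega$ and $\eta$, by applying Theorem \ref{approx} with $r=2A+1$. The inverse of $\omega$ is $O(1)$ by Lemma \ref{expansion}, so there is a constant $C$, independent of $k$, with
$$\omega\geq C^{-1}\omega_*,\qquad\|\omega\|_{C^4}\leq Ck,\qquad\|S(\omega)-\eta\|_{C^2}\leq Ck^{-2A-1}$$
for all large $k$. Once $k\geq C$, the hypotheses of Theorem \ref{perturb} hold with $M=k^2$. Hence $[\omega]=kc_1(L)+c_1(H)$ contains an extremal metric.
\end{proof}

\end{document}
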